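\documentclass{amsart}
\usepackage{amsmath,amssymb,amscd}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{cthm}{Theorem}
\newtheorem{ccor}[cthm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[equation]{Example}

\newcommand{\D}{\mathsf{D}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\NP}{NP}

\title[K-injective complexes and base change]{K-injective complexes and base change in Grothendieck duality}
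\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Localization can destroy K-injectivity, and for the same reason the base change theorem of Grothendieck duality can fail for unbounded complexes. We determine exactly when these failures occur. Over a commutative noetherian ring, tensoring with a flat module $F$ preserves K-injectivity if and only if $F/\p F$ is finitely generated for every singular prime $\p$. In particular, K-injective complexes localize precisely over rings with isolated singularities. For a finite type map $f$ of separated noetherian schemes, the unbounded twisted inverse image $f^!$ commutes with a flat base change $u$ if and only if $u$ is proper over the closure of the image of the non-perfect locus of $f$. Finally, for a Tor-independent square of finite type maps, none of which is assumed proper or flat, we give a necessary and sufficient valuative criterion for the right adjoint of the direct image to commute with base change. The criterion is symmetric in the two maps.
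\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

This paper answers two closely related questions about unbounded complexes. When does flat base change preserve K-injectivity? And when do the functors of Grothendieck duality commute with base change? We begin with the first.

Let $A$ be a commutative noetherian ring, and let $F$ be a flat $A$-module, such as a localization or a completion of $A$. If $I$ is an injective $A$-module, then so is $F\otimes_A I$. Injective resolutions of bounded below complexes can therefore be localized. Unbounded complexes require the K-injective resolutions of Spaltenstein \cite{Spal}, and these behave differently. Examples of Neeman \cite[Example 6.5]{Ne96} and of Chen and Iyengar \cite{CI} show that a localization of a K-injective complex need not be K-injective.

Positselski \cite{Pos} and Shaul \cite{Sh} avoid this difficulty by replacing $A_{\p}\otimes_A-$ with $\Hom_A(A_{\p},-)$ and similar functors. Shaul proves that K-injectivity of a complex of injectives is detected by these functors at the singular maximal ideals, and also by $\Hom_A(B,-)$ for any faithfully flat $A$-algebra $B$. For localization itself, the only general positive result we know of concerns regular rings, over which every complex of injectives is K-injective \cite{II}. Our first result (Theorem \ref{thm:kinj}) gives the complete answer. A prime $\p$ is called singular if $A_{\p}$ is not regular.

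\begin{cthm}\label{cthm:kinj}
Let $A$ be a commutative noetherian ring, and let $F$ be a flat $A$-module. The following are equivalent:
\begin{enumerate}
\item For every K-injective complex $J$, the complex $F\otimes_A J$ is K-injective over $A$.
\item For every singular prime $\p$, the $A$-module $F/\p F$ is finitely generated.
\end{enumerate}
\end{cthm}

\begin{ccor}
All localizations of all K-injective complexes over $A$ are K-injective if and only if every singular prime of $A$ is maximal.
\end{ccor}

Neeman's example arose in Grothendieck duality, to which we now turn. All schemes in this paper are noetherian and separated, and $\D(X)$ is the unbounded derived category of quasi-coherent sheaves on $X$. Consider a Tor-independent cartesian square
\begin{equation}\label{eqn:square}
\begin{CD}
X' @>v>> X\\
@VgVV @VVfV\\
Y' @>u>> Y
\end{CD}
\end{equation}
with $f$ of finite type. The derived direct image $f_*$ has a right adjoint $f^\times$, and the isomorphism $g_*v^*\cong u^*f_*$ gives the base change map
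\[
\beta_J:v^*f^\times J\to g^\times u^*J,\qquad J\in\D(Y).
\]
When $u$ is flat, there is a corresponding map $\beta^!_J:v^*f^!J\to g^!u^*J$ for the twisted inverse image, which agrees with $\beta_J$ if $f$ is proper. The invertibility of these maps is what makes duality a local theory.

Verdier \cite{Ve} proved that $\beta_J$ is an isomorphism if $f$ is proper, $u$ is flat and $J$ is bounded below. Lipman extended this to $u$ of finite Tor-dimension, and showed that no condition on $u$ or $J$ is needed if $f$ is proper and of finite Tor-dimension \cite[Sections 4.4 and 4.7]{Li}. The strongest result we know of for unbounded complexes is due to Neeman \cite{Ne23}: for flat $u$, the map $\beta^!_J$ is an isomorphism for all $J$ as soon as $g$ has finite Tor-dimension. These conditions are sufficient, but they do not decide what happens for a given square.

Let $\NP(f)\subseteq X$ be the closed set of points $x$ such that $\OO_{X,x}$ has infinite flat dimension over $\OO_{Y,f(x)}$. Let $Z_f\subseteq Y$ be the closure of $f(\NP(f))$, with its reduced structure. Our second result (Theorem \ref{thm:flat}) is the optimal form of flat base change. The map $u$ need not be of finite type.

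\begin{cthm}\label{cthm:flat}
Assume that $u$ is flat. Then $\beta^!_J$ is an isomorphism for all $J\in\D(Y)$ if and only if the morphism $u^{-1}(Z_f)\to Z_f$ is proper.
\end{cthm}

Neeman's theorem is the case $u^{-1}(Z_f)=\emptyset$.

Our third result treats $f^\times$ without any properness or flatness. A \emph{test} for the square \eqref{eqn:square} consists of a discrete valuation ring $V$ with fraction field $L$, a morphism $\Spec V\to Y$, and a $Y$-morphism $\Spec L\to X'$. The test \emph{extends to $X$} if the induced $L$-point of $X$ extends to a $Y$-morphism $\Spec V\to X$. It is \emph{good for $f$} if it extends to $X$ and this $L$-point lies outside $\NP(f)$. The same terms are used for $Y'$ and $u$. Theorem \ref{thm:val} states:

\begin{cthm}\label{cthm:val}
Assume that both $f$ and $u$ are of finite type.
\begin{enumerate}
\item The map $\beta_J$ is an isomorphism for all $J\in\D(Y)$ if and only if every test is good for $f$ or good for $u$.
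\item Suppose that $u$ has finite Tor-dimension. Then $\beta_J$ is an isomorphism for all $J\in\D^+(Y)$ if and only if every test extends to $X$ or to $Y'$.
\end{enumerate}
\end{cthm}

Part (2) shows that, even for bounded below complexes, the properness assumption in Verdier's theorem can be shared between the two maps, one valuation at a time. Part (1) has the following consequence, for which we know no formal proof.

\begin{ccor}\label{ccor:sym}
For $f$ and $u$ of finite type, $v^*f^\times\to g^\times u^*$ is an isomorphism on $\D(Y)$ if and only if $g^*u^\times\to v^\times f^*$ is.
\end{ccor}

All three theorems are deduced from a study of the tensor evaluation map, whose classical sufficient conditions for invertibility are in \cite[Lemma 4.4]{AF}. Testing on an infinite product of shifts is an idea from \cite{Ne96,CI}. The principle that a morphism behaves like a proper one on complexes with suitable support appears in \cite{ILN} and in Sanders' work on the compactness locus \cite{Sa}.

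The paper is organized as follows. Section \ref{sec:prel} collects preliminaries. Section \ref{sec:eval} relates base change to tensor evaluation, and proves the finiteness result behind Theorems \ref{cthm:kinj} and \ref{cthm:flat}. These theorems are proved in Sections \ref{sec:kinj} and \ref{sec:flat}. Section \ref{sec:val} contains the proof of Theorem \ref{cthm:val}.

\section{Preliminaries}\label{sec:prel}

In this section we fix notation and record some known facts.

Between derived categories, the functors $f^*$, $f_*$ and $\otimes$ are always derived. We write $[M,-]$ for the right adjoint of $M\otimes-$ on $\D(X)$. For $X=\Spec A$ this is $\RHom_A(M,-)$. It need not commute with restriction to open subsets. An object is \emph{built from} a class of objects if it lies in the thick subcategory which they generate. Since our schemes are separated, a morphism with affine source is affine.

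The category $\D(X)$ is compactly generated, and its compact objects are the perfect complexes. Direct images preserve sums and satisfy the projection formula \cite{Ne96}. By adjunction,
\begin{equation}\label{eqn:adj}
[M,f_*J]\cong f_*[f^*M,J],\qquad [f_*M,J]\cong f_*[M,f^\times J].
\end{equation}
The functor $f^\times$ preserves $\D^+$, and so does $[\mathcal G,-]$ for a sheaf $\mathcal G$. We shall also use the following facts.
\begin{itemize}
\item[(P1)] If $h$ is affine, then $h_*$ is conservative. Hence every perfect complex on the source of $h$ is built from pullbacks of perfect complexes \cite[Theorem 2.1]{Ne96}.
\item[(P2)] Every closed set $Z\subseteq X$ is the support of a perfect complex $K$ \cite[Lemma 3.4]{Th}. On an affine scheme, every perfect complex supported in $Z$ is built from $K$ \cite{Ne92}. Applying this to Koszul complexes, one sees that if $C\in\D(X)$ vanishes outside $Z$ and $K\otimes C=0$, then $C=0$.
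\item[(P3)] If $M$ has bounded coherent cohomology and $n\in\mathbb Z$, there is a map from a perfect complex to $M$ whose cone lies in $\D^{\le -n}(X)$ \cite[Theorem 4.1]{LN}.
\item[(P4)] Let $U\subseteq X$ be open, let $P$ be perfect, and let $G\in\D(X)$. Every map $P|_U\to G|_U$ is induced by maps $P\leftarrow P'\to G$, where $P'$ is perfect and $P'\to P$ is an isomorphism on $U$. A map $P\to G$ which vanishes on $U$ is annihilated by such a map $P'\to P$. See \cite[Section 5]{TT} and \cite[Section 2]{Ne96}.
\end{itemize}

The next criterion follows from the facts about acyclic complexes of injectives in \cite[Section 1]{Sh}.

\begin{prop}\label{prop:baer}
Let $A$ be a commutative noetherian ring. A complex $I$ of injective $A$-modules is K-injective if and only if $\Hom_A(M,I)\to\RHom_A(M,I)$ is an isomorphism in $\D(A)$ for every finitely generated module $M$.
\end{prop}
\begin{proof}
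Necessity is clear. For the converse, let $T$ be the cone of a quasi-isomorphism from $I$ to a K-injective complex of injectives. Then $T$ is an acyclic complex of injectives, and the assumption gives
\[
\Ext^1_A(M,\ker d^n_T)=\HH^{n+1}\Hom_A(M,T)=0
\]
for all finitely generated $M$. By Baer's criterion the cycles of $T$ are injective, so $T$ is contractible.
\end{proof}

\begin{prop}\label{prop:ann}
Let $M$ be a finitely generated module over a commutative noetherian ring $A$. Let $\mathfrak a(M)$ be the ideal of all $s\in A$ such that $s\cdot\mathrm{id}_M$ factors in $\D(A)$ through a perfect complex. Then $M_{\p}$ is perfect if and only if $\mathfrak a(M)\not\subseteq\p$.
\end{prop}
\begin{proof}
If $\mathfrak a(M)\not\subseteq\p$, then $M_{\p}$ is a retract of a perfect complex. Conversely, truncating a degreewise finite free resolution gives a triangle $P\to M\to \Omega^nM[n]$ with $P$ perfect. If $n$ exceeds the projective dimension of $M_{\p}$, then the second map is annihilated by some $s\notin\p$, and $s\cdot\mathrm{id}_M$ factors through $P$.
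\end{proof}

Let $f:X\to Y$ be of finite type. If $f$ is given locally by $A\to R$, and $R$ is a quotient of a polynomial ring $A[\mathbf t]$ in finitely many variables, then $\NP(f)$ is locally the set where $R$ is not perfect over $A[\mathbf t]$ \cite[Expos\'e III]{SGA6}. In particular $\NP(f)$ is closed, and its formation commutes with flat base change.

\begin{prop}\label{prop:bounded}
Let $P$ be a perfect complex on $X$, let $x$ be a point of its support, and let $y=f(x)$. Then $P_x\otimes_{\OO_{Y,y}}k(y)$ is nonzero, and it is unbounded if $x\in\NP(f)$.
\end{prop}
\begin{proof}
The derived tensor product $R=\OO_{X,x}\otimes_{\OO_{Y,y}}k(y)$ is nonzero, and its cohomology modules are finitely generated over $\OO_{X,x}$. By the local criterion for flatness, it is unbounded if $x\in\NP(f)$. Let $K$ be the Koszul complex on generators of the maximal ideal of $\OO_{X,x}$. By Nakayama's lemma, $\HH^i(R)\ne0$ implies $\HH^i(K\otimes R)\ne0$. Since $K$ is built from $P_x$, the claim follows.
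\end{proof}

Finally, let $h:\Spec A\to Y$ be any morphism, and put $X_A=X\times_Y\Spec A$. For $M\in\D(Y)$ we write $M_A=h^*M$. If $P$ is perfect on $X$, the projection formula gives $(f_*P)_A=\RG(X,P\otimes f^*h_*\OO)$. The cohomology sheaves $\mathcal H^q$ of $P\otimes f^*h_*\OO$ are naturally sheaves on $X_A$. They vanish for $q\gg0$ and are supported over the support of $P$. They are coherent, as one sees by resolving $P$ locally over a polynomial ring as above. There is a convergent spectral sequence with finitely many nonzero columns
\begin{equation}\label{eqn:ss}
\HH^p(X_A,\mathcal H^q)\Longrightarrow \HH^{p+q}\bigl((f_*P)_A\bigr).
\end{equation}

\section{Tensor evaluation}\label{sec:eval}

For $M,J,N\in\D(Y)$, the tensor evaluation map
\[
\theta:[M,J]\otimes N\to[M,J\otimes N]
\]
is adjoint to $\mathrm{ev}\otimes\mathrm{id}_N:M\otimes[M,J]\otimes N\to J\otimes N$. We denote its cone by $\Delta(M,J,N)$. We use the usual enhancement of $\D(Y)$, so that $\Delta$ is an exact functor of each variable.

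\begin{prop}\label{prop:formal}
The functor $\Delta$ has the following properties.
\begin{enumerate}
\item $\Delta(M,J,N)=0$ if $M$ or $N$ is perfect.
\item $K\otimes\Delta(M,J,N)\cong\Delta(M,K\otimes J,N)\cong\Delta(M,J,K\otimes N)$ for perfect $K$.
\item For any $h:T\to Y$ and $J\in\D(T)$, one has
\[
\Delta(M,h_*J,N)\cong h_*\Delta(h^*M,J,h^*N).
\]
\end{enumerate}
\end{prop}
\begin{proof}
The first two hold because perfect complexes are dualizable. For (3), the projection formula and \eqref{eqn:adj} give
\[
[M,h_*J]\otimes N\cong h_*([h^*M,J]\otimes h^*N),\qquad
[M,h_*J\otimes N]\cong h_*[h^*M,J\otimes h^*N].
\]
Under these identifications, both $\theta$ and $h_*\theta$ are adjoint to $\mathrm{ev}\otimes\mathrm{id}_N$.
\end{proof}

The next result moves the base change problem from $X'$ down to $Y$.

\begin{prop}\label{prop:link}
In the square \eqref{eqn:square}, let $C$ be the cone of $\beta_J$. For a perfect complex $Q$ on $Y'$, put $G_Q=v_*(C\otimes g^*Q)$.
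\begin{enumerate}
\item For perfect $P$ on $X$ there is an isomorphism, natural in $P$,
\[
f_*[P,G_Q]\cong\Delta(f_*P,J,u_*Q).
\]
\item If $U\subseteq X$ is open and $G_Q|_U=0$ for all $Q$, then $C$ vanishes on $v^{-1}(U)$.
\end{enumerate}
In particular, $\beta_J$ is an isomorphism if and only if $\Delta(f_*P,J,u_*Q)=0$ for all perfect $P$ and $Q$.
\end{prop}
\begin{proof}
(1) Put $M=f_*P$ and $N=u_*Q$. For any $E\in\D(X')$ we have
\[
f_*[P,v_*(E\otimes g^*Q)]\cong u_*\bigl(g_*[v^*P,E]\otimes Q\bigr).
\]
Tor-independence and \eqref{eqn:adj} give
\[
g_*[v^*P,v^*f^\times J]\cong u^*f_*[P,f^\times J]\cong u^*[M,J],\qquad
g_*[v^*P,g^\times u^*J]\cong[u^*M,u^*J].
\]
The second isomorphism in \eqref{eqn:adj} is adjoint to the pairing
\[
f_*P\otimes f_*[P,f^\times J]\to f_*f^\times J\to J,
\]
and likewise for $g$. By definition of $\beta_J$, the composite of $g_*\beta_J$ with the counit for $g$ is the pullback of the counit for $f$. Hence $\beta_J$ induces the map $u^*[M,J]\to[u^*M,u^*J]$ adjoint to $u^*(\mathrm{ev})$. Applying $u_*(-\otimes Q)$, we obtain the map $[M,J]\otimes N\to[M,J\otimes N]$ adjoint to $\mathrm{ev}\otimes\mathrm{id}_N$, which is $\theta$.

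(2) The functor $Q\mapsto G_Q|_U$ preserves sums, so it vanishes on all of $\D(Y')$. Take for $Q$ the direct image of $\OO_{U'}$, where $U'\subseteq Y'$ is affine open. Since $g^{-1}(U')\to X$ is affine, $C$ vanishes on $v^{-1}(U)\cap g^{-1}(U')$.

The last assertion follows because the perfect complexes generate $\D(X)$.
\end{proof}

We finish this section by showing that if $M$ is far from perfect, then invertibility of $\theta$ forces finiteness on $N$. It will be important that only generic invertibility is required.

\begin{prop}\label{prop:key}
Let $A$ be a noetherian domain with fraction field $L$. Let $M\in\D^-(A)$ have finitely generated cohomology modules, and assume that $M\otimes_AL$ is unbounded. Let $B$ be a commutative noetherian $A$-algebra, and let $N\in\D(B)$ satisfy
\[
\Delta(M_B,J,N)\otimes_AL=0\quad\text{for all }J\in\D(B).
\]
If $\HH^0(N)$ is torsion-free over $A$, then it is finitely generated over $B$.
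\end{prop}
\begin{proof}
Choose $n_1<n_2<\cdots$ such that $\HH^{-n_k}(M)\otimes_AL\ne0$. The groups $\Hom(A[n],M)$ and $\Hom(M,A[n])$ commute with localization. Hence there are maps
\[
A[n_k]\xrightarrow{a_k}M\xrightarrow{b_k}A[n_k]
\]
whose composite is a nonzero element $s_k\in A$. We use the same letters for their base changes to $B$.

Suppose that $H=\HH^0(N)$ is not finitely generated. Then neither is $s_kH\cong H$. As $B$ is noetherian, we can choose $x_k\in H$ recursively so that
\[
s_kx_k\notin Bs_1x_1+\dots+Bs_{k-1}x_{k-1}.
\]
Thus $H'=\sum_kBs_kx_k$ is not finitely generated.

The complex $J=\bigoplus_kB[n_k]$ is also the product of the $B[n_k]$, so the $b_k$ define a map $M_B\to J$. Compose it with $\bigoplus_kx_k[n_k]$ to obtain
\[
\varphi:M_B\to\bigoplus_kN[n_k]=J\otimes N.
\]
By assumption, there is a nonzero $s\in A$ such that $s\varphi$ comes from $\HH^0([M_B,J]\otimes N)$. A semifree resolution of $N$ is a directed union of perfect complexes. Therefore $s\varphi$ factors through $J\otimes N_0\to J\otimes N$ for some map $N_0\to N$ with $N_0$ perfect. Composing with $a_k$ and with the $k$-th projection, we see that $ss_kx_k$ lies in the image of $\HH^0(N_0)$ for every $k$. It follows that $sH'\cong H'$ is finitely generated, a contradiction.
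\end{proof}

\section{Localization of K-injective complexes}\label{sec:kinj}

Throughout this section $A$ is a commutative noetherian ring. We first prove Theorem \ref{cthm:kinj}.

\begin{thm}\label{thm:kinj}
Let $F$ be a flat $A$-module. The functor $F\otimes_A-$ preserves K-injective complexes of $A$-modules if and only if $F/\p F$ is finitely generated for every singular prime $\p$.
\end{thm}
\begin{proof}
Every K-injective complex is homotopy equivalent to a K-injective complex $J$ of injective modules. For such $J$, the complex $J\otimes_AF$ consists of injectives, and
\[
\Hom_A(M,J\otimes_AF)=\Hom_A(M,J)\otimes_AF
\]
for finitely generated $M$. By Proposition \ref{prop:baer}, the functor preserves K-injectivity if and only if
\begin{equation}\label{eqn:cond}
\Delta(M,J,F)=0\quad\text{for all finitely generated $M$ and all }J\in\D(A).
\end{equation}

Assume \eqref{eqn:cond}, and let $\p$ be singular. Put $B=A/\p$, and take $M=A/\p$. The complex $M_B\otimes_Bk(\p)$ computes $\operatorname{Tor}^{A_{\p}}_*(k(\p),k(\p))$, so it is unbounded. By Proposition \ref{prop:formal}(3), we have $\Delta(M_B,J,F/\p F)=0$ for all $J\in\D(B)$. The $B$-module $F/\p F$ is flat, hence torsion-free. By Proposition \ref{prop:key} it is finitely generated.

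Conversely, assume the finiteness condition, and let $M$ be finitely generated. If $s\in\mathfrak a(M)$, then after inverting $s$ the map $\theta$ becomes a retract of the corresponding map for a perfect complex. Hence $\Delta(M,J,F)$ vanishes outside $Z=V(\mathfrak a(M))$. By Proposition \ref{prop:ann}, all primes in $Z$ are singular. Let $K$ be a Koszul complex with support $Z$. Each $\HH^i(K)$ has a finite filtration with factors $A/\p$, where $\p\in Z$, so $\HH^i(K\otimes F)=\HH^i(K)\otimes_AF$ is finitely generated. Being a bounded complex of flat modules, $K\otimes F$ is therefore perfect. By Proposition \ref{prop:formal}, $K\otimes\Delta(M,J,F)=0$, and (P2) gives \eqref{eqn:cond}.
\end{proof}

\begin{cor}\label{cor:mult}
Let $S\subseteq A$ be multiplicatively closed. Then $S^{-1}J$ is K-injective over $S^{-1}A$ for every K-injective $J$ if and only if, for every singular prime $\p$ disjoint from $S$, the elements of $S$ are units in $A/\p$.
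\end{cor}
\begin{proof}
Restriction of scalars from $S^{-1}A$ to $A$ is exact and fully faithful, and has an exact left adjoint. It therefore preserves and reflects K-injectivity. A nonzero localization of a domain is finitely generated as a module only if it equals the domain.
\end{proof}

Foxby \cite{Fo79} showed that the support $\supp M=\{\p\mid k(\p)\otimes M\ne0\}$ of a bounded complex is the set of primes $\p$ for which $E(A/\p)$ occurs in its minimal injective resolution. Chen and Iyengar \cite{CI} showed that this can fail for unbounded complexes. We can now say for which rings it fails. For minimal complexes of injectives, see \cite[Appendix B]{Kr}.

\begin{cor}\label{cor:isolated}
The following are equivalent:
\begin{enumerate}
\item Every singular prime of $A$ is maximal.
\item Every localization of a K-injective complex is K-injective.
\item For every K-injective $J$ and every prime $\p$, the complex $J_{\p}$ is K-injective.
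\item For every $M\in\D(A)$, the primes occurring in the minimal K-injective resolution of $M$ are exactly those in $\supp M$.
\end{enumerate}
\end{cor}
\begin{proof}
The equivalence of (1), (2) and (3) follows from Corollary \ref{cor:mult}.

Assume (3), and let $J$ be the minimal K-injective resolution of $M$. The complex $\Hom_{A_{\p}}(k(\p),J_{\p})$ has zero differential and computes $\RHom_{A_{\p}}(k(\p),M_{\p})$. The latter is nonzero exactly when $\p\in\supp M$ \cite{FI}. This gives (4).

If (3) fails for $J$ and $\p$, let $J_{\p}\to J'$ be a K-injective resolution over $A_{\p}$. The cone $M$ of $J\to J'$ is K-injective over $A$, and $M_{\p}$ is acyclic but not contractible. The minimal resolution of $M$ is homotopy equivalent to $M$, so its localization at $\p$ is nonzero. Thus some $\q\subseteq\p$ occurs in it, although $\q\notin\supp M$.
\end{proof}

The next corollary applies to \'etale maps, henselizations, and completions of excellent local rings.

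\begin{cor}
Let $A\to B$ be a flat map of commutative noetherian rings with regular fibers. Then $B\otimes_AJ$ is K-injective over $B$ for every K-injective $J$ if and only if all fibers are artinian and $B/\p B$ is finite over $A$ for every singular $\p$.
\end{cor}
\begin{proof}
By \cite{Fo75}, the functor $B\otimes_A-$ sends injective $A$-modules to injective $B$-modules exactly when the fibers are self-injective, which here means artinian. A K-injective complex over $B$ is K-injective over $A$. Together with Theorem \ref{thm:kinj}, this proves necessity.

Conversely, let $J$ be a K-injective complex of injectives. Consider the finitely generated $B$-modules for which the condition of Proposition \ref{prop:baer} holds with $I=B\otimes_AJ$. This class is closed under summands and has the two-out-of-three property. It contains each $B/\p B$, by Theorem \ref{thm:kinj} and adjunction. Each fiber is a finite product of fields, so the map $B/\p B\to\prod_{\q\cap A=\p}B/\q$ is injective, with cokernel supported over primes strictly containing $\p$. By noetherian induction on $\p$, the class contains every $B/\q$, and hence every finitely generated module.
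\end{proof}

\section{Flat base change}\label{sec:flat}

In this section $u$ is flat. By Nagata's theorem \cite{Co}, we may write $f$ as an open immersion $X\subseteq\bar X$ followed by a proper map $\bar f:\bar X\to Y$. Then $f^!J=(\bar f^\times J)|_X$, and $\beta^!_J$ is the restriction to $X'$ of the base change map for $\bar f$. By \cite{Ne23}, the functor $f^!$ is independent of $\bar X$ on all of $\D(Y)$. We shall not need this, since our arguments apply to any choice of $\bar X$.

The following result is due to Neeman \cite{Ne23}. We include a short proof in the present language.

\begin{prop}\label{prop:neeman}
Assume that $f$ is proper, and let $U=X\setminus\NP(f)$. Then $\beta_J$ is an isomorphism on $v^{-1}(U)$ for all $J\in\D(Y)$.
\end{prop}
\begin{proof}
Let $P$ be perfect on $X$. By (P3), for any $n$ there is a triangle $M_0\to f_*P\to M_1$ with $M_0$ perfect and $M_1$ a bounded complex in $\D^{\le-n}(Y)$. The twisted inverse image of a map of finite Tor-dimension is a bounded functor on $\D^+$ \cite[Theorem 4.9.4]{Li}. Hence $(f^\times M_1)|_U\in\D^{\le c-n}(U)$, with $c$ independent of $n$. For large $n$, the adjoint map $P\to f^\times M_1$ therefore vanishes on $U$. By (P4) it is annihilated by a map of perfect complexes $P'\to P$ which is an isomorphism on $U$. Thus $f_*P'\to f_*P$ factors through $M_0$.

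By Propositions \ref{prop:formal}(1) and \ref{prop:link}(1), the map $\Hom(P,G_Q)\to\Hom(P',G_Q)$ is zero. So every map from a perfect complex to $G_Q$ vanishes on $U$. By (P4) this gives $G_Q|_U=0$, and Proposition \ref{prop:link}(2) finishes the proof.
\end{proof}

We are ready to prove Theorem \ref{cthm:flat}.

\begin{thm}\label{thm:flat}
Let $f$ be of finite type and let $u$ be flat. Then $\beta^!_J$ is an isomorphism for all $J\in\D(Y)$ if and only if $u^{-1}(Z_f)\to Z_f$ is proper.
\end{thm}
\begin{proof}
Let $C_J$ be the cone of the base change map for $\bar f$. It is a complex on $\bar X\times_YY'$, and we must decide when it vanishes on $X'$.

Suppose that $u^{-1}(Z_f)\to Z_f$ is proper. Let $K$ be a perfect complex with support $Z_f$, and let $Q$ be perfect on $Y'$. The complex $u^*K\otimes Q$ is built from coherent sheaves on $u^{-1}(Z_f)$, so $K\otimes u_*Q$ has bounded coherent cohomology. It has finite Tor-dimension since $u$ is flat. Hence it is perfect. By Propositions \ref{prop:formal} and \ref{prop:link}, $C_{K\otimes J}=0$. As $K$ is dualizable, $C_{K\otimes J}$ is the tensor product of $C_J$ with the pullback of $K$. On the other hand, Proposition \ref{prop:neeman} shows that $C_J|_{X'}$ vanishes outside the preimage of $Z_f$. By (P2), $C_J|_{X'}=0$.

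Conversely, suppose that $C_J|_{X'}=0$ for all $J$. Fix $y\in f(\NP(f))$.

Step 1. Choose $x\in\NP(f)$ which is closed in the fiber $X_y$, and hence in $\bar X_y$. Let $P$ be a perfect complex on $\bar X$ whose support is the closure of $x$, and put $M=\bar f_*P$. The only point of this support lying over $\Spec\OO_{Y,y}$ is $x$. It follows that $M_y\cong P_x$, so $M\otimes k(y)$ is unbounded by Proposition \ref{prop:bounded}. Since $x\in X$ and $C_J$ vanishes over $X$, it also follows from Proposition \ref{prop:link}(1) that
\begin{equation}\label{eqn:stalk}
\Delta(M,J,u_*Q)_y=0\quad\text{for all $J\in\D(Y)$ and all perfect $Q$.}
\end{equation}

Step 2. Let $\Spec A$ be a nonempty affine open subscheme of the integral scheme $\overline{\{y\}}$. Let $B$ be a finitely generated $A$-algebra, and let $\mathcal G$ be a coherent sheaf on $Y'_B$ which is torsion-free over $A$. We claim that $\Gamma(Y'_B,\mathcal G)$ is a finitely generated $B$-module.

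By \eqref{eqn:stalk} and Proposition \ref{prop:formal}(3), the equality
\[
\Delta(M_B,J,N)\otimes_Ak(y)=0\quad\text{for all }J\in\D(B)
\]
holds when $N=(u_*Q)_B$. As $u$ is flat, this $N$ is the complex of derived sections of the pullback of $Q$ to $Y'_B$. By (P1), the equality holds for $N=\RG(Y'_B,Q')$ with $Q'$ any perfect complex on $Y'_B$. By (P3), we may choose $Q'$ so that $\HH^0(N)=\Gamma(Y'_B,\mathcal G)$. The claim now follows from Proposition \ref{prop:key}, applied to $M_A$.

Step 3. We show that $Y'_A$ is proper over $A$. By noetherian approximation \cite[Appendix C]{TT}, there is an affine morphism from $Y'_A$ to a separated scheme of finite type over $\mathbb Z$. Compactify the latter and blow up the boundary, so that the open immersion becomes affine. Taking the product with $\Spec A$, we obtain an affine $A$-morphism $\pi:Y'_A\to Y_0$ with $Y_0$ proper over $A$.

Let $\Spec B\subseteq Y_0$ be affine open, and let $W=\pi^{-1}(\Spec B)$. The graph of $\pi$ embeds $W$ as a closed subscheme of $Y'_B$. Being open in $Y'_A$, the scheme $W$ is flat over $A$. By Step 2, $\Gamma(W,\OO_W)$ is finite over $B$. Thus $\pi$ is finite, and $Y'_A$ is proper over $A$.

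We have shown that $u$ is proper over $\overline{\{y\}}$. The set $f(\NP(f))$ is constructible, so it contains the generic points of $Z_f$. Hence $u$ is proper over each irreducible component $Z_i$ of $Z_f$. By flatness, the structure sheaf of $u^{-1}(Z_f)$ embeds in the product of those of the $u^{-1}(Z_i)$. The Artin--Tate lemma then shows that $u^{-1}(Z_f)$ is of finite type over $Z_f$, and it is proper because the $u^{-1}(Z_i)$ are.
\end{proof}

\begin{cor}
The functor $f^!$ on $\D(Y)$ commutes with restriction to all open subsets of $Y$ if and only if $f(\NP(f))$ is a finite set of closed points. This holds for every finite type map to $Y$ if and only if every singular point of $Y$ is closed.
\end{cor}
\begin{proof}
By Theorem \ref{thm:flat}, the first condition says that every open subset of $Z_f$ is closed, that is, $Z_f$ is finite and discrete. The constructible set $f(\NP(f))$ consists of singular points, so it is finite if these are all closed. Conversely, a singular point $y$ lies in the non-perfect locus of $\overline{\{y\}}\to Y$.
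\end{proof}

\begin{exa}
Let $Y$ be a variety over a field $k$ with exactly one singular point $y$, and let $f$ be a finite type map to $Y$ of infinite Tor-dimension. Then $Z_f=\{y\}$. On unbounded complexes, $f^!$ commutes with \'etale base change, with completion at $y$, and with $\mathbb P^1_Y\to Y$. It does not commute with $\mathbb A^1_Y\to Y$. It commutes with an extension of $k$ exactly when the extension is finite.
\end{exa}

\section{The valuative criterion}\label{sec:val}

In this section both $f$ and $u$ are of finite type. We first treat necessity in Theorem \ref{cthm:val}, by a computation over a discrete valuation ring $V$ with fraction field $L$ and uniformizer $\varpi$. By a \emph{string} we mean a complex $\bigoplus_{k\ge1}V[n_k]$ with $n_1<n_2<\cdots$.

\begin{lem}\label{lem:four}
Suppose that each of $M,N\in\D(V)$ is either $L$ or a string. Then $\Delta(M,J,N)\ne0$ for some $J\in\D(V)$. If $M=N=L$, one can take $J=L/V$.
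\end{lem}
\begin{proof}
If $M=N=L$ and $J=L/V$, the source of $\theta$ is $\Hom_V(L,L/V)\ne0$ and the target is zero. If $M$ is a string and $N=L$, apply Proposition \ref{prop:key}.

Now let $N=\bigoplus_kV[n_k]$. A map $M\to\bigoplus_kJ[n_k]$ in the image of $\HH^0(\theta)$ has only finitely many nonzero components. We exhibit a map with infinitely many. If $M$ is a string, take $J=\bigoplus_{n\in\mathbb Z}V[n]$, and send the $k$-th summand of $M$ nontrivially to $J[n_k]$. If $M=L$, take $J=\bigoplus_{n\in\mathbb Z}(L/V)[n]$ and the map $a\mapsto(\varpi^ka+V)_k$.
\end{proof}

\begin{lem}\label{lem:bad}
Given a test, let $\mathcal M\subseteq\D(V)$ be the thick subcategory generated by the complexes $(f_*P)_V$ with $P$ perfect. If the test does not extend to $X$, then $L\in\mathcal M$. If it extends to $X$ but is not good for $f$, then $\mathcal M$ contains a string.
\end{lem}
\begin{proof}
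The test gives an $L$-rational point $x$ of the generic fiber of $X_V$. Let $W\subseteq X_V$ be its reduced closure. The local ring of any other point of $W$ dominates $V$ inside $L$, so it equals $V$. As $X$ is separated, $W\cong\Spec V$ if the test extends to $X$, and $W=\Spec L$ otherwise.

Let $\Spec A_0\subseteq Y$ be an affine open containing the image of $\Spec V$. The closed subscheme $W$ is defined over a finitely generated $A_0$-subalgebra of $V$. Hence $\Spec V\to Y$ factors through some $T=\mathbb A^n_{A_0}$ in such a way that $W$ is the preimage of a closed subset of $X_T=X\times_YT$. Let $P$ be a perfect complex on $X_T$ with this support, and put $M=\RG(X_T,P)_V$. By (P1) and flat base change along $T\to Y$, we have $M\in\mathcal M$.

Apply \eqref{eqn:ss} to $X_T\to T$. The sheaves $\mathcal H^q$ are coherent and supported on the affine scheme $W$, so $\HH^q(M)=\Gamma(X_V,\mathcal H^q)$ and $\HH^q(M)\otimes_VL=\mathcal H^q_x$. Let $x_0\in X_T$ and $t_0\in T$ be the images of $x$. Then $\mathcal H^q_x$ is obtained from $\HH^q(P_{x_0}\otimes k(t_0))$ by the faithfully flat extension of local rings induced by $X_L\to (X_T)_{t_0}$. By Proposition \ref{prop:bounded}, $M\otimes_VL$ is nonzero, and it is unbounded if $x$ lies over $\NP(f)$.

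Every complex over $V$ is isomorphic in $\D(V)$ to the sum of its shifted cohomology modules. If $W=\Spec L$, these modules are $L$-vector spaces, so a shift of $L$ is a summand of $M$. If $W\cong\Spec V$ and $x$ lies over $\NP(f)$, they are finitely generated and infinitely many have positive rank. As $M$ is bounded above, it then has a string as a summand.
\end{proof}

For sufficiency we need two further results. The first says that it is enough to work generically, and locally on modifications of the integral closed subschemes of $Y$. We write $\D^\star$ for either $\D$ or $\D^+$.

\begin{prop}\label{prop:reduce}
Let $M,N\in\D(Y)$. Suppose that for each $y\in Y$ there is a proper birational map $\pi:Z'\to Z=\overline{\{y\}}$ of integral schemes, and a cover of $Z'$ by nonempty affine opens $\Spec A$, such that
\[
\Delta(M_A,J,N_A)\otimes_Ak(y)=0\quad\text{for all }J\in\D^\star(A).
\]
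Then $\Delta(M,J,N)=0$ for all $J\in\D^\star(Y)$.
\end{prop}
\begin{proof}
Fix $y$, and let $i:Z\to Y$ be the inclusion. Let $\mathcal J$ be the thick subcategory of all $J\in\D(Y)$ with $\Delta(M,J,N)_y=0$. By Proposition \ref{prop:formal}(3), it contains all direct images from closed subschemes which miss $y$, and all direct images from the categories $\D^\star(A)$. By the Mayer--Vietoris triangles of a finite subcover, it contains all direct images from $\D^\star(Z')$.

The cone $C$ of $\OO_Z\to\pi_*\OO_{Z'}$ is built from coherent sheaves on closed subschemes which miss $y$. For $J'\in\D^\star(Z)$, formula \eqref{eqn:adj} gives $i_*[C,J']\in\mathcal J$, as well as a triangle
\[
[C,J']\to\pi_*\pi^\times J'\to J'.
\]
Hence $i_*J'\in\mathcal J$.

Let $K$ be perfect with support $Z$, and let $J\in\D^\star(Y)$. The dual $K^\vee$ is built from sheaves $i_*\mathcal G$ with $\mathcal G$ coherent. So $K\otimes J=[K^\vee,J]$ is built from the objects $i_*[\mathcal G,i^\times J]$, which lie in $\mathcal J$. By Proposition \ref{prop:formal}(2), $K_y\otimes\Delta(M,J,N)_y=0$.

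If $\Delta(M,J,N)$ were nonzero, we could choose $y$ so that its stalk at $y$ is nonzero while its stalks at all proper generizations of $y$ vanish. This contradicts (P2) on $\Spec\OO_{Y,y}$.
\end{proof}

\begin{prop}\label{prop:local}
Let $y\in Y$, and let $A$ be a noetherian domain with fraction field $k(y)$. Let $\Spec A\to Y$ be a map which extends $\Spec k(y)\to Y$ and factors through an affine open $\Spec A_0$. Assume that the closure of $X_y$ in $X_A$ is proper over $A$. Let $P$ be perfect on $X$, and put $M=(f_*P)_A$.
\begin{enumerate}
\item For each $n$ there is a nonzero $s\in A$ such that $s\HH^n(M)$ is finitely generated.
\item If $X_y\cap\NP(f)=\emptyset$, there is a triangle $M_0\to M\to C$ with $M_0$ perfect and $s\cdot\mathrm{id}_C=0$ for some nonzero $s\in A$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) The modules $H$ such that $sH$ is finitely generated for some $s\ne0$ form a Serre subcategory. If $\mathcal G$ is coherent on $X_A$, its $A$-torsion subsheaf is annihilated by a single nonzero element, and the quotient is supported on the closure of $X_y$. So all $\HH^p(X_A,\mathcal G)$ lie in this subcategory. Now use \eqref{eqn:ss}.

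(2) Let $\mathcal T$ be the class of all $E\in\D(A)$ such that $s\cdot\mathrm{id}_E$ factors through a bounded complex of projective modules for some $s\ne0$. These are the objects annihilated by a nonzero element in the Verdier quotient by such complexes, so $\mathcal T$ is thick. We claim that $M\in\mathcal T$.

By Mayer--Vietoris, $M$ is built from derived tensor products $R\otimes_{A_0}A$, where $\Spec R$ is an affine open of $f^{-1}(\Spec A_0)$. Write $R$ as a quotient of a polynomial ring $A_0[\mathbf t]$, and let $\mathfrak a=\mathfrak a(R)\subseteq A_0[\mathbf t]$. By Proposition \ref{prop:ann} and our assumption, $V(\mathfrak a)$ has no point over $y$. Hence $\mathfrak aA[\mathbf t]$ contains a nonzero element of $A$. This element acts on $R\otimes_{A_0}A$ through a perfect complex over $A[\mathbf t]$, which is a bounded complex of projective $A$-modules. This proves the claim.

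By the claim and (1), the total cohomology of $M\otimes_Ak(y)$ is finite dimensional. Choose a map $M_0\to M$ from a finite sum of shifts of $A$ which becomes an isomorphism over $k(y)$, and let $C$ be its cone. By (1), each $\HH^n(C)$ is annihilated by a nonzero element. Since $C\in\mathcal T$, there is $s\ne0$ such that $s\cdot\mathrm{id}_C$ factors through a bounded complex of projectives $E$. The module $\Hom_{\D(A)}(E,C)$ has a finite filtration by subquotients of the modules $\Hom_A(E^n,\HH^n(C))$. It is therefore annihilated by some $s'\ne0$, and $ss'\cdot\mathrm{id}_C=0$.
\end{proof}

We can now prove Theorem \ref{cthm:val}. Corollary \ref{ccor:sym} follows from it at once.

\begin{thm}\label{thm:val}
Let \eqref{eqn:square} be a Tor-independent square of finite type maps.
\begin{enumerate}
\item $\beta$ is an isomorphism on $\D(Y)$ if and only if every test is good for $f$ or for $u$.
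\item If $u$ has finite Tor-dimension, then $\beta$ is an isomorphism on $\D^+(Y)$ if and only if every test extends to $X$ or to $Y'$.
\end{enumerate}
\end{thm}
\begin{proof}
Suppose that $\beta$ is an isomorphism on $\D^\star(Y)$, and consider a test. By Propositions \ref{prop:link} and \ref{prop:formal}(3), we have $\Delta(M,J,N)=0$ for all $J\in\D^\star(V)$, whenever $M$ is built from the $(f_*P)_V$ and $N$ is built from the $(u_*Q)_V$. Lemma \ref{lem:bad}, applied to $f$ and to $u$, and Lemma \ref{lem:four} now give necessity in both (1) and (2).

For sufficiency, fix $M=f_*P$ and $N=u_*Q$ with $P$ and $Q$ perfect, and fix $y\in Y$. By Proposition \ref{prop:link}, it is enough to verify the hypothesis of Proposition \ref{prop:reduce} at $y$.

Step 1. Choose compactifications $\bar X$ and $\bar Y'$ of $X$ and $Y'$ over $Y$. By the flattening theorem of Raynaud and Gruson \cite[I, Th\'eor\`eme 5.2.2]{RG}, there is a proper birational map $Z'\to\overline{\{y\}}$, with $Z'$ integral, such that the scheme-theoretic closures
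\[
W_f=\overline{X_y}\subseteq\bar X\times_YZ',\qquad W_u=\overline{Y'_y}\subseteq\bar Y'\times_YZ'
\]
are flat over $Z'$. Call a point of $W_f$ a boundary point if it lies over $\bar X\setminus X$. Let $B_f\subseteq Z'$ be the image of the set of boundary points. It is closed, and over its complement the closure of $X_y$ in $X\times_YZ'$ is proper. Define $B_u$ in the same way.

We claim that $B_f\cap B_u=\emptyset$. Otherwise, some point $\xi$ of $W_f\times_{Z'}W_u$ maps to a boundary point in both factors. This scheme is flat over $Z'$, and $X_y\times_{k(y)}Y'_y$ is open and dense in its generic fiber. Hence $\xi$ is a specialization of a point of $X_y\times_{k(y)}Y'_y$. This specialization is realized by a discrete valuation ring \cite[7.1.9]{EGA2}. By separatedness, the resulting test extends neither to $X$ nor to $Y'$. This is excluded in both (1) and (2).

Step 2. Assume the condition in (1), and suppose that $X_y$ meets $\NP(f)$. We claim that $B_u=\emptyset$ and $Y'_y\cap\NP(u)=\emptyset$.

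If $B_u\ne\emptyset$, choose $\Spec V\to W_u$ sending the generic point into $Y'_y$ and the closed point to a boundary point. If instead there is a point $y'\in Y'_y\cap\NP(u)$, take $V=k(y')[[t]]$ with the constant map to $Y'$. After a finite extension of $L$, there is an $L$-point of $X_y\cap\NP(f)$ over $k(y)$. By the Krull--Akizuki theorem, $V$ is dominated by a discrete valuation ring of the larger field. We obtain a test which is good neither for $f$ nor for $u$, proving the claim. The same holds with $f$ and $u$ interchanged.

Together with Step 1, this shows that $Z'$ is covered by affine opens $\Spec A$, on each of which Proposition \ref{prop:local}(2) applies to $f$ or to $u$. Thus one of $M_A$ and $N_A$ is built from a perfect complex and an object annihilated by a nonzero element of $A$. For a perfect complex $\theta$ is invertible. For an annihilated object, both the source and the target of $\theta$ vanish over $k(y)$. Hence $\Delta(M_A,J,N_A)\otimes_Ak(y)=0$ for all $J\in\D(A)$, and (1) follows.

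Step 3. Assume the condition in (2). Cover $Z'$ by affine opens $\Spec A$, each of which maps into an affine open of $Y$ and misses $B_u$ or $B_f$. If $\Spec A$ misses $B_u$, then Proposition \ref{prop:local}(2) applies to $u$, and we conclude as in Step 2.

Suppose that it misses $B_f$, and let $J\in\D^+(A)$. The complex $N_A$ has finite flat dimension, so $\Delta(H,J,N_A)=0$ for every finitely generated module $H$ \cite[Lemma 4.4]{AF}. By Proposition \ref{prop:local}(1), each truncation $\tau^{>-n}M_A$ is built from finitely generated modules and modules annihilated by a nonzero element. Therefore
\[
\Delta(\tau^{>-n}M_A,J,N_A)\otimes_Ak(y)=0.
\]
On the other hand, $\Delta(\tau^{\le-n}M_A,J,N_A)\in\D^{\ge n-c}(A)$ with $c$ independent of $n$. Letting $n$ grow, we get $\Delta(M_A,J,N_A)\otimes_Ak(y)=0$, and (2) follows.
\end{proof}

We close with an instance in which neither map need be proper. It determines when localization commutes with the derived form of the colocalization used in \cite{Pos,Sh}.

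\begin{exa}
Let $A$ be a commutative noetherian ring, and let $a,b\in A$. Apply Theorem \ref{thm:val} to the open immersions $D(a)\subseteq\Spec A$ and $D(b)\subseteq\Spec A$. It shows that the natural map
\[
\RHom_A(A[a^{-1}],J)[b^{-1}]\to\RHom_A(A[a^{-1}],J[b^{-1}])
\]
is an isomorphism for all $J\in\D(A)$, or equivalently for all $J\in\D^+(A)$, if and only if the closure of $D(ab)$ is disjoint from $V(a,b)$.
\end{exa}

\begin{thebibliography}{99}

\bibitem{AF} L.~L. Avramov and H.-B. Foxby, \emph{Homological dimensions of unbounded complexes}, J. Pure Appl. Algebra \textbf{71} (1991), 129--155.

\bibitem{SGA6} P. Berthelot, A. Grothendieck and L. Illusie, \emph{Th\'eorie des intersections et th\'eor\`eme de Riemann--Roch (SGA 6)}, Lecture Notes in Math. 225, Springer, 1971.

\bibitem{CI} X.-W. Chen and S.~B. Iyengar, \emph{Support and injective resolutions of complexes over commutative rings}, Homology Homotopy Appl. \textbf{12} (2010), 39--44.

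\bibitem{Co} B. Conrad, \emph{Deligne's notes on Nagata compactifications}, J. Ramanujan Math. Soc. \textbf{22} (2007), 205--257.

\bibitem{Fo75} H.-B. Foxby, \emph{Injective modules under flat base change}, Proc. Amer. Math. Soc. \textbf{50} (1975), 23--27.

\bibitem{Fo79} H.-B. Foxby, \emph{Bounded complexes of flat modules}, J. Pure Appl. Algebra \textbf{15} (1979), 149--172.

\bibitem{FI} H.-B. Foxby and S. Iyengar, \emph{Depth and amplitude for unbounded complexes}, Contemp. Math. \textbf{331} (2003), 119--137.

\bibitem{EGA2} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique. II}, Inst. Hautes \'Etudes Sci. Publ. Math. \textbf{8} (1961).

\bibitem{II} A. Iacob and S.~B. Iyengar, \emph{Homological dimensions and regular rings}, J. Algebra \textbf{322} (2009), 3451--3458.

\bibitem{ILN} S.~B. Iyengar, J. Lipman and A. Neeman, \emph{Relation between two twisted inverse image pseudofunctors in duality theory}, Compos. Math. \textbf{151} (2015), 735--764.

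\bibitem{Kr} H. Krause, \emph{The stable derived category of a Noetherian scheme}, Compos. Math. \textbf{141} (2005), 1128--1162.

\bibitem{Li} J. Lipman, \emph{Notes on derived functors and Grothendieck duality}, in: Lecture Notes in Math. 1960, Springer, 2009, 1--259.

\bibitem{LN} J. Lipman and A. Neeman, \emph{Quasi-perfect scheme-maps and boundedness of the twisted inverse image functor}, Illinois J. Math. \textbf{51} (2007), 209--236.

\bibitem{Ne92} A. Neeman, \emph{The chromatic tower for $D(R)$}, Topology \textbf{31} (1992), 519--532.

\bibitem{Ne96} A. Neeman, \emph{The Grothendieck duality theorem via Bousfield's techniques and Brown representability}, J. Amer. Math. Soc. \textbf{9} (1996), 205--236.

\bibitem{Ne23} A. Neeman, \emph{An improvement on the base-change theorem and the functor $f^!$}, Bull. Iranian Math. Soc. \textbf{49} (2023), Paper No. 25.

\bibitem{Pos} L. Positselski, \emph{Local, colocal, and antilocal properties of modules and complexes over commutative rings}, J. Algebra \textbf{646} (2024), 100--155.

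\bibitem{RG} M. Raynaud and L. Gruson, \emph{Crit\`eres de platitude et de projectivit\'e}, Invent. Math. \textbf{13} (1971), 1--89.

\bibitem{Sa} B. Sanders, \emph{The compactness locus of a geometric functor and the formal construction of the Adams isomorphism}, J. Topol. \textbf{12} (2019), 287--327.

\bibitem{Sh} L. Shaul, \emph{K-injective complexes in commutative algebra}, arXiv:2610.05884.

\bibitem{Spal} N. Spaltenstein, \emph{Resolutions of unbounded complexes}, Compositio Math. \textbf{65} (1988), 121--154.

\bibitem{Th} R.~W. Thomason, \emph{The classification of triangulated subcategories}, Compositio Math. \textbf{105} (1997), 1--27.

\bibitem{TT} R.~W. Thomason and T. Trobaugh, \emph{Higher algebraic K-theory of schemes and of derived categories}, in: The Grothendieck Festschrift III, Birkh\"auser, 1990, 247--435.

\bibitem{Ve} J.-L. Verdier, \emph{Base change for twisted inverse image of coherent sheaves}, in: Algebraic Geometry (Bombay, 1968), Oxford Univ. Press, 1969, 393--408.

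\end{thebibliography}

\end{document}
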